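# Almost sure backward uniqueness for parabolic SPDEs, and its failure for gradient noise transversal to the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a variational solution of a parabolic SPDE which starts away from zero almost surely never reaches zero, and that it has a spectral limit when the perturbations decay. The noise is the sum of a first order part, subject to two structural conditions, and an arbitrary part bounded by the norm of the solution. This extends the theorems of Brzeźniak and Neklyudov and removes their assumptions on the regularity and the moments of the solution. It applies to the heat equation and to the no-slip Navier–Stokes equations, with Lipschitz noise and with gradient noise tangent to the boundary. We then decide whether the structural conditions can be removed too. For linear equations with deterministic time-independent coefficients they can. In general they cannot: on an annulus, the heat equation with radial gradient noise and a bounded adapted perturbation has, for every viscosity, a nonzero solution that vanishes in finite time.

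## 1. Introduction and statement of the main results

An evolution equation has the backward uniqueness property if two different solutions never meet. For deterministic parabolic equations with a symmetric principal part this is classically proved by bounding the Dirichlet quotient or a variant of it, see [1, 3, 9, 12]. The examples of Pliś [17] and Miller [15] show that uniqueness can fail when the principal part is too irregular.

The stochastic theory begins with Brzeźniak and Neklyudov [6]. They allow finitely many linear noise terms of first order, subject to a commutator condition. They prove that a strong solution with suitable moments is trivial if it vanishes almost surely at time $T$, and they give conditions under which its Dirichlet quotient converges to a point of the spectrum. Lü [13] used a Carleman estimate to treat linear equations with random coefficients and noise $au\,dw$, with $a$ Lipschitz in space. Barbu and Röckner [2] treated semilinear and tamed Navier–Stokes equations with smooth linear multiplicative noise, with pathwise estimates for the former. Pathwise results for other fluid models with linear multiplicative noise are in [11, 5].

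These arguments estimate the noise term in the energy space $V$, or remove it by a change of unknown. Neither approach is available for the difference $G(U_1)-G(U_2)$ when $G$ is merely Lipschitz. Moreover, for the no-slip Navier–Stokes equations with transport noise, strong solutions need not exist [19]. We avoid both difficulties by using a bounded quotient built from the resolvent. The exponential weight in our proof comes from [6], and our control of the frequency is similar in spirit to the energy median of Hairer and Rosati [10].

The four theorems stated below are proved in Sections 2–5. Section 6 contains applications, and the appendix contains two standard formulae in the form we need.

Let $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfy the usual conditions, and let $w^k$, $k\ge1$, be independent real $\mathbb F$-Wiener processes. Let $V\subset H\subset V'$ be a Gelfand triple of real separable Hilbert spaces. We write $\|\cdot\|$ and $|\cdot|$ for the norms of $V$ and $H$, $(\cdot,\cdot)$ for the scalar product of $H$, and $\langle\cdot,\cdot\rangle$ for the duality. We study

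$$du+(Au+f)\,dt+\sum_k(B_ku+g_k)\,dw^k=0,\tag{1.1}$$

and we put $\tilde A=A-\frac12\sum_kB_k^*B_k$. All the data may depend on $(t,\omega)$ and are strongly progressively measurable.

**Definition 1.1.** A solution is an adapted process with paths in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ which satisfies the integrated form of (1.1) in $V'$.

In the following assumptions, $n\ge0$ is a progressively measurable process with $\int_0^Tn^2\,dt<\infty$ a.s. for every $T$.

**(A0)** The operators $A\in\mathcal L(V,V')$ and $(B_k)\in\mathcal L(V,\ell^2(H))$ are uniformly bounded. There are $\alpha>0$ and $\lambda\in\mathbb R$ such that $\langle\tilde Av,v\rangle+\lambda|v|^2\ge\alpha\|v\|^2$ for $v\in V$.

**(A1)** $\tilde A$ is symmetric, and $\tilde A(t)=\tilde A(0)+\int_0^t\tilde A'\,ds$ weakly, with $\|\tilde A'\|_{\mathcal L(V,V')}\le n^2$.

**(A2)** $\sum_k(v,B_kv)^2\le n^2|v|^4$ for $v\in V$.

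**(A3)** If $v\in V$ and $\tilde Av\in V$, then $(B_kv)\in\ell^2(V)$ and

$$\mathcal C(v):=\sum_k\big[\langle\tilde AB_kv,B_kv\rangle-(B_k\tilde Av,B_kv)\big]\le n^2\|v\|^2+n\|v\|\inf_{\mu\in\mathbb R}|\tilde Av-\mu v|.$$

**(A4)** $f=f_1+f_2$, with $f_1,f_2$ progressively measurable, and

$$|f_1|\le n\|u\|+n^2|u|,\qquad \|f_2\|_{V'}\le n|u|,\qquad \sum_k|g_k|^2\le n^2|u|^2 .$$

**Theorem 1.2.** *Let $u$ be a solution of (1.1) and assume (A0)–(A4). Then, almost surely, either $u(t)=0$ for all $t\ge0$ or $u(t)\ne0$ for all $t\ge0$.*

The statement and the proof are the same on a bounded time interval. Next, put $\tilde\Lambda(t)=\langle\tilde A(t)u(t),u(t)\rangle/|u(t)|^2$. If $\int_0^\infty n^2\,dt<\infty$, then $\tilde A(t)$ has a limit $\tilde A(\infty)$ in $\mathcal L(V,V')$, which we view as a selfadjoint operator in $H$.

**Theorem 1.3.** *Under the same assumptions, almost surely on the event $\{u(0)\neq0,\ \int_0^\infty n^2dt<\infty\}$ there is $\tilde\Lambda^\infty\in\sigma(\tilde A(\infty))$ such that*

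$$\lim_{t\to\infty}\int_t^{t+1}|\tilde\Lambda(s)-\tilde\Lambda^\infty|\,ds=0,\qquad \lim_{t\to\infty}\frac1t\log|u(t)|=-\tilde\Lambda^\infty .$$

*If in addition $g=0$ and $|f|\le n\|u\|$, then on this event $u(t)\in V$ for all large $t$ and $\tilde\Lambda(t)\to\tilde\Lambda^\infty$.*

**Remark 1.4.** The setting of [6] has $g=0$, $f=F(t,u)$ with $|f|\le n\|u\|$, and deterministic $A,B_k$. The proofs there use that $\tilde A$ is symmetric, that $\|\tilde A'\|$ is integrable and that $B_kD(\tilde A)\subset V$, so we count these among the hypotheses. Conditions (AC0)–(AC5) of [6] then imply (A0)–(A3).

Thus Theorem 1.2 contains both backward uniqueness theorems of [6]. It needs no additional regularity or moments of $u$, no exponential moment of $n$, and neither (AC7) nor the restriction $K_1=0$. It also excludes extinction on any event of positive probability. Likewise, Theorem 1.3 contains the spectral limit theorem of [6], read as in its proof with constants uniform in time and with $\phi\in L^2(0,\infty)$ in (AC3).

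One would like to delete (A2) and (A3) as well, leaving only parabolicity and the hypotheses of the deterministic theory. This is impossible, already for the heat equation. Let $\mathcal O=\{1<r<2\}\subset\mathbb R^2$ in polar coordinates $(r,\vartheta)$, and take one Wiener process and

$$H=L^2(\mathcal O),\quad V=H^1_0(\mathcal O),\quad \tilde A=-\nu\Delta,\quad B=\partial_r+\frac1{2r},\quad g=0.\tag{1.2}$$

The operator $B$ is skew-symmetric, so (A0)–(A2) hold, and (1.1) is the Itô form of $du=(\nu\Delta u-f)\,dt-Bu\circ dw$.

**Theorem 1.5.** *In the setting (1.2), let $\nu,T,\varepsilon>0$ be arbitrary. There are a Borel map $F:[0,\infty)\times H\to H$ and a solution $u$ of (1.1) with $f(t)=F(t,u(t))$ such that:*

1. *$u(0)$ is a deterministic nonzero function in $C_c^\infty(\mathcal O)$, and $u(T)=0$ a.s.;*
2. *$|f|\le n|u|$, where $\sup_tn(t)<\infty$ a.s. and $\mathbb P(\sup_tn(t)\le\nu+2)\ge1-\varepsilon$.*

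So (A3) cannot be deleted, and Example 4.3 shows the same for (A2). By contrast, (A3) holds for every smooth vector field tangent to the boundary, see Section 6. For linear equations with deterministic coefficients neither condition is needed.

**Theorem 1.6.** *Assume (A0), with $A$, $B_k$ and $u(0)\ne0$ deterministic and $f=g=0$. Let $\bar u$ solve $\bar u'+A\bar u=0$, $\bar u(0)=u(0)$. If $\bar u(T)\ne0$, then almost surely $u(t)\ne0$ for all $t\le T$. If $A$ does not depend on time, this holds for every $T$.*

**Remark 1.7.** The coefficients in Theorem 1.6 cannot be random. Indeed, in Theorem 1.5 we may write $f=Su$ with $S=|u|^{-2}(\cdot,u)f$, and replace $S$ by zero where $u=0$ or $n>\nu+2$. This gives a well-posed linear equation, with an adapted perturbation of norm at most $\nu+2$ in $H$, whose solution vanishes at time $T$ with probability at least $1-\varepsilon$.

Two questions are not settled here. The map $F$ in Theorem 1.5 is nonlocal, and we do not know whether a local Lipschitz nonlinearity can have the same effect. Also, the null set in Theorem 1.2 depends on the solution, so no claim is made about injectivity of a flow.

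## 2. Proof of Theorem 1.2 on backward uniqueness

In Sections 2 and 3, $C$ depends only on the constants in (A0) and on the triple. Put $L=\tilde A+\lambda$ and, for $N\in\mathbb N$,

$$R_N=(L+N)^{-1},\qquad P_N=I-NR_N=L(L+N)^{-1}.$$

Then $0\le P_N\le I$ in $H$ and $P_N'=NR_N\tilde A'R_N$. By the spectral theorem, for fixed $(t,\omega)$ we have $P_N\to0$ strongly in $H$ and in $V=D(L^{1/2})$. For $X=I$ and for $X=P_N$, Lemma A.1 gives

$$\begin{aligned}d(Xu,u)={}&\Big\{(X'u,u)-2\langle\tilde Au+f,Xu\rangle\\&\ +\sum_k\big[([X,B_k]u,B_ku)+2(XB_ku,g_k)+(Xg_k,g_k)\big]\Big\}dt-2\sum_k(Xu,B_ku+g_k)\,dw^k.\end{aligned}\tag{2.1}$$

*Proof of Theorem 1.2.* By (A0) and (A4), the drift of $|u|^2$ is at most $C(1+n^2)|u|^2$. Hence $|u|^2\exp(-C\int_0^t(1+n^2)ds)$ is a nonnegative continuous local supermartingale, and $u$ stays at zero once it gets there.

We work from now on the event $\{u(0)\ne0\}$. We must show that the first zero $\zeta$ of $u$ is infinite. For $t<\zeta$ put

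$$x=\frac u{|u|},\quad \bar f=\frac f{|u|},\quad\bar g_k=\frac{g_k}{|u|},\quad a_k=(x,B_kx+\bar g_k),\quad\Lambda=\langle Lx,x\rangle .$$

By (A2) and (A4), $\sum_ka_k^2\le4n^2$. From (2.1) with $X=I$ we get

$$d\log|u|^2=\big(-2(\Lambda-\lambda)+\varrho\big)dt-2\sum_ka_k\,dw^k,\qquad|\varrho|\le C(n\Lambda^{1/2}+n^2).\tag{2.2}$$

Define

$$p_N=(P_Nx,x)\in(0,1),\qquad E_N=(1-p_N)\Lambda-Np_N.\tag{2.3}$$

We will see that $E_N\ge0$. Fix $K\in\mathbb N$ and let $\theta=\zeta\wedge\inf\{t:\int_0^tn^2ds\ge K\}$. The main point is the following lemma, proved below.

**Lemma 2.1.** *Almost surely there is an integer $N$ with $\sup_{t<\theta}p_N(t)\le\frac12$ and $\int_0^\theta E_N\,dt<\infty$.*

For this $N$, (2.3) gives $\Lambda\le N+2E_N$ on $[0,\theta)$. The stochastic integral in (2.2) has quadratic variation at most $16K$ up to time $\theta$. So $\log|u(t)|$ has a finite limit as $t\uparrow\theta$ whenever $\theta<\infty$, and $\mathbb P(\theta=\zeta<\infty)=0$. On $\{\zeta<\infty\}$ we have $\theta=\zeta$ for large $K$. Therefore $\zeta=\infty$ a.s. ∎

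To prove Lemma 2.1 we use, as in [6], the weight

$$M(t)=\exp\Big(-2\sum_k\int_0^ta_k\,dw^k-2\sum_k\int_0^ta_k^2\,ds\Big).$$

Almost surely $M$ has a finite positive limit at $\theta$, also when $\theta=\infty$. Thus $M$ and $1/M$ are bounded on $[0,\theta)$.

**Lemma 2.2.** *On $[0,\zeta)$ we have $E_N\ge0$ and $d(Mp_N)=M\delta_N\,dt+dm_N$, where $m_N$ is a continuous local martingale starting at $0$. For almost every $(t,\omega)$:*

* *(a) $\delta_N+E_N\le Cn^2$ for all $N$;*
* *(b) $\delta_N+E_N\to0$ as $N\to\infty$;*
* *(c) if $g=0$ and $|f|\le n\|u\|$, then $\delta_N\le Cn^2p_N$.*

*Proof.* We omit the index $N$ and put

$$y=Px-px,\qquad v=Rx,\qquad c_k=[P,B_k]x,\qquad b_k=(y,B_kx+\bar g_k).$$

**Step 1: spectral inequalities.** We have $(x,y)=0$ and $y=(1-p)x-Nv$. Hence

$$\langle Lx,y\rangle=\langle(L+N)x,y\rangle=(1-p)(\Lambda+N)-N=E,\qquad\langle(L+N)y,y\rangle=(1-p)E .$$

In particular $E\ge0$. Since $P^2\le P$, we also have $|y|^2=|Px|^2-p^2\le p(1-p)$. As $\Lambda=(E+Np)/(1-p)$, it follows that

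$$\alpha\|y\|^2\le E,\qquad N|y|^2\le(1-p)E,\qquad\Lambda|y|^2\le2pE.\tag{2.4}$$

Next, $Lv=Px$ and $Nv=x-Px$. So $N\langle Lv,v\rangle=p-|Px|^2\le p(1-p)$, and $Lv-\frac{Np}{1-p}v=\frac y{1-p}$. Together with (2.4) this gives

$$N\|v\|^2\le Cp,\qquad N\|v\|\inf_\mu|\tilde Av-\mu v|\le C\sqrt{pE}.\tag{2.5}$$

**Step 2: the commutator.** Since $x\in V$, we have $\tilde Av\in V$, so (A3) applies to $v$. Put $z_k=RB_kx-B_kv\in V$. Then $c_k=-Nz_k$ and $B_k(L+N)v=B_kx=(L+N)(z_k+B_kv)$. Therefore

$$(z_k,B_kx)=\langle(L+N)z_k,z_k\rangle+(B_k(L+N)v,B_kv)-\langle(L+N)B_kv,B_kv\rangle .$$

The last two terms sum over $k$ to $-\mathcal C(v)$, and the first is at least $N|z_k|^2$. By (A3) and (2.5),

$$\sum_k(c_k,B_kx)\le N\mathcal C(v)-\sum_k|c_k|^2\le C\big(n^2p+n\sqrt{pE}\big)-\sum_k|c_k|^2.\tag{2.6}$$

**Step 3: the drift.** Apply (2.1) to the numerator and the denominator of $p=(Pu,u)/|u|^2$. This gives

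$$dp=\delta\,dt-2\sum_kb_k\,(dw^k+2a_k\,dt),$$

where

$$\delta=-2E+N\langle\tilde A'v,v\rangle-2\langle\bar f,y\rangle+\sum_k\big[(c_k,B_kx)+2(c_k+B_ky,\bar g_k)+((P-p)\bar g_k,\bar g_k)\big].\tag{2.7}$$

Here we used $(P-p)B_kx=c_k+B_ky$. Since $dM=-2M\sum_ka_k\,dw^k$, the terms $a_kb_k$ cancel in $d(Mp)$, whose drift is thus $M\delta$.

By (A1), (A4), (2.4) and (2.5),

$$N|\langle\tilde A'v,v\rangle|\le Cn^2p,\qquad|(\bar f_1,y)|\le Cn\sqrt{pE}+n^2,\qquad|\langle\bar f_2,y\rangle|+\sum_k|(B_ky,\bar g_k)|\le Cn\sqrt E,$$

$$\sum_k\big[2(c_k,\bar g_k)+((P-p)\bar g_k,\bar g_k)\big]\le\sum_k|c_k|^2+2n^2 .$$

Adding (2.6) and using Young's inequality proves (a). Under the hypotheses of (c), the same bounds read $\delta\le-2E+C(n^2p+n\sqrt{pE})$, which proves (c).

Finally, fix $(t,\omega)$ with $x\in V$ and let $N\to\infty$. Then $p\to0$, $y\to0$ in $V$, and $N\|v\|^2\to0$. Also $(c_k)$ and $(P\bar g_k)$ tend to zero in $\ell^2(H)$. So $E=\langle Lx,y\rangle$ and every other term in (2.7) tend to zero, which proves (b). ∎

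*Proof of Lemma 2.1.* Put

$$S_N(t)=M(t)p_N(t)+\int_0^tME_N\,ds,\qquad\eta_N(t)=p_N(0)+\int_0^tM(\delta_N+E_N)^+ds .$$

Then $0\le S_N\le\eta_N+m_N$. By (a), (b) and dominated convergence, $\eta_N(\theta)\to0$ a.s.

Let $\epsilon>0$. Until $\eta_N$ reaches $\epsilon$, the process $\epsilon+m_N$ is a nonnegative local martingale which dominates $S_N$. The maximal inequality gives

$$\mathbb P\Big(\sup_{t<\theta}S_N(t)>\sqrt\epsilon\Big)\le\sqrt\epsilon+\mathbb P(\eta_N(\theta)\ge\epsilon).$$

Hence $\sup_{t<\theta}S_N\to0$ in probability, and almost surely along a subsequence. Since $1/M$ is bounded on $[0,\theta)$, the lemma follows. ∎

## 3. Proof of Theorem 1.3 on the spectral limit

By Theorem 1.2, $\zeta=\infty$. Since $K$ is arbitrary, it is enough to argue on $\{\theta=\infty\}$.

**Step 1: existence of the limit.** Fix $N$. By Lemma 2.2(a), $\int_0^\infty M\delta_N^+dt<\infty$. In the identity

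$$Mp_N+\int_0^tM\delta_N^-\,ds=p_N(0)+\int_0^tM\delta_N^+\,ds+m_N$$

the left side is nonnegative, so the path of $m_N$ is bounded below. A continuous local martingale converges almost surely on the event where it is bounded below. It follows that $Mp_N$ converges, and so does $p_N$.

Now take the integer $N$ of Lemma 2.1. Let $p_\infty\le\frac12$ be the limit of $p_N$, and put $\tilde\Lambda^\infty=Np_\infty/(1-p_\infty)-\lambda$. Since $\Lambda=(Np_N+E_N)/(1-p_N)$ and $E_N\in L^1(0,\infty)$, the first limit in the theorem follows. The second follows from (2.2), because the stochastic integral converges and $\int_0^t|\varrho|\,ds=O(\sqrt t)$.

**Step 2: the limit lies in the spectrum.** Choose $t_i\to\infty$ with $E_N(t_i)\to0$. By (2.4), $|P_N(t_i)x(t_i)-p_N(t_i)x(t_i)|\to0$. Moreover $P_N(t_i)\to P_N(\infty)$ in $\mathcal L(H)$ and $|x(t_i)|=1$. So $p_\infty\in\sigma(P_N(\infty))$. Since $p_\infty<1$, the spectral mapping theorem gives $\tilde\Lambda^\infty\in\sigma(\tilde A(\infty))$.

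**Step 3: pointwise convergence.** Suppose that $g=0$ and $|f|\le n\|u\|$. By Lemma 2.2(c), the processes $NMp_N\exp(-C\int_0^tn^2ds)$ are nonnegative continuous supermartingales. By the spectral theorem they increase with $N$, for every $t$, to

$$\Sigma(t)=M(t)\Lambda(t)\exp\Big(-C\int_0^tn^2ds\Big),$$

where $\Lambda(t)=\infty$ if $u(t)\notin V$. By Dubins' inequality, the expected number of upcrossings of $[a,b]\subset(0,\infty)$ by a nonnegative supermartingale is at most $a/(b-a)$. By Fatou's lemma, $\Sigma$ a.s. passes only finitely often from below $a$ to above $b$, for all rational $0<a<b$. So $\Sigma$, and with it $\Lambda$, has a limit in $[0,\infty]$. Step 1 identifies the limit of $\Lambda$ as $\tilde\Lambda^\infty+\lambda$. ∎

## 4. Proof of Theorem 1.5 on finite time extinction

As in [17, 15], the solution is passed to higher and higher frequencies in a summable sequence of times. Here the noise supplies the necessary speed. An angular mode of order $j$ lives in a layer of width $j^{-2/3}$ at the outer circle, and its norm fluctuates on the time scale $j^{-4/3}$. A wave packet away from the boundary decays at a deterministic rate. We move the solution into the mode when the mode happens to decay more slowly than the packet, and out of it when it decays faster.

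Constants in this section may depend on $\nu$. For $m\ge0$ let $H_m$ be the space of functions $r^{-1/2}\psi(r)\cos m\vartheta$. After normalisation we identify it with $L^2(I)$, where $I=(1,2)$. These spaces are invariant and mutually orthogonal, also for the form of $\tilde A$. On $H_m$,

$$B=\partial_r,\qquad\tilde A=-\nu\partial_r^2+q_mr^{-2},\qquad A=\tilde A-\tfrac12\partial_r^2,\qquad q_m=\nu(m^2-\tfrac14).$$

Let $\beta$ be an auxiliary Wiener process. For $q\ge0$ and $s\le t$ define, for each path of $w$, an operator $\Phi_{s,t}$ in $L^2(I)$ by

$$(\Phi_{s,t}\varphi,\psi)=\int_I\varphi(r)\,\mathbb E_\beta\Big[\psi(X_t)\,e^{-q\int_s^tX_\rho^{-2}d\rho};\ X([s,t])\subset I\Big]dr,\tag{4.1}$$

where $X_\rho=r+\sqrt{2\nu}(\beta_\rho-\beta_s)+w_\rho-w_s$. For $q=q_m$, $m\ge1$, this is the solution operator of the unperturbed equation in $H_m$, see Lemma A.2.

These operators satisfy $\Phi_{s,t}=\Phi_{\rho,t}\Phi_{s,\rho}$, preserve positivity, and do not annihilate any nonzero nonnegative function. They are dominated by a translate of the heat kernel. So they are contractions in every $L^p$, and the norms of $\Phi_{s,s+h}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$ are at most $Ch^{-1/4}$. Put

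$$Z_{s,t}=(\Phi_{s,t}\mathbf 1,\mathbf 1)=\|\Phi_{s,t}\|_{L^\infty\to L^1}>0 .$$

Then $Z_{s,t}$ decreases when the interval $[s,t]$ is enlarged, and

$$\|\Phi_{s-h,t+h}\|_{L^2\to L^2}\le Ch^{-1/2}Z_{s,t}.\tag{4.2}$$

We use two lemmas, which are proved after the theorem. Put $\tau_j=j^{-7/6}$.

**Lemma 4.1.** *For every large $j$ there is $m_j\ge1$, with $q_{m_j}\ge j^2/4$, such that for $q=q_{m_j}$*

$$\mathbb P\big(\log Z_{0,\tau_j}\ge-j^2\tau_j+j^{1/25}\big)\ge\tfrac13,\qquad\mathbb P\big(\log Z_{0,\tau_j}\le-j^2\tau_j-j^{1/25}\big)\ge\tfrac13 .$$

**Lemma 4.2.** *For every large $j$ and every $s\ge0$ there is an $H_0$-valued solution $\pi_j$ of $d\pi_j+(A\pi_j+e_j)dt+B\pi_j\,dw=0$ on $[s,s+5j^{-13/12}]$, with deterministic initial value in $C_c^\infty$, such that:*

* *(a) $\frac12\le e^{j^2(t-s)}|\pi_j(t)|\le2$ and $\langle\tilde A\pi_j,\pi_j\rangle\ge cj^2|\pi_j|^2$;*
* *(b) $|(e_j,\pi_j)|\le(\nu+1)|\pi_j|^2$ and $|e_j|\le(\nu+1+\rho_j)|\pi_j|$, where $\rho_j\geq0$ is a continuous adapted process with $\mathbb P(\rho_j\not\equiv0)\le Ce^{-cj}$;*
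* *(c) for $\mu>0$, the vector $\mu e_j(t)$ is a Borel function of $(t,\mu\pi_j(t))$.*

*Proof of Theorem 1.5.* **Step 1: construction.** To each $j\ge j_0$ assign two consecutive time intervals, called slots, each of length

$$d_j=2\tau_j\big(\lceil j^{1/12}\rceil+1\big)\sim2j^{-13/12}.$$

Arrange them in order, starting at $0$. They fill an interval $[0,T_*)$, and $T_*\le T$ if $j_0$ is large. Start $\pi_{j_0}$ at time $0$, and start $\pi_{j+1}$ at the beginning of the second slot of $j$. Put $u(0)=\pi_{j_0}(0)$.

Consider a slot $[a,a']$ of $j$, and take $q=q_{m_j}$. We define the free continuation $\hat x$ of $u(a)$ and two auxiliary functions as follows.

* In the first slot, $u(a)=\mu\pi_j(a)$ with $\mu>0$. Put $\hat x=\mu\pi_j$, $\Gamma(s,t)=\Phi_{s,t}\mathbf 1\in H_{m_j}$ and $\ell(s,t)=Z_{s,t}$.
* In the second slot, $u(a)\in H_{m_j}$ is nonzero and nonnegative as an element of $L^2(I)$. Put $\hat x(t)=\Phi_{a,t}u(a)$, $\Gamma(s,t)=\pi_{j+1}(t)/|\pi_{j+1}(s)|$ and $\ell(s,t)=|\Gamma(s,t)|$.

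Let $\gamma(t)=\max\{1,\tau_j^2(a'-t)^{-2}\}$. Picard iteration gives a unique adapted solution on $[a,a')$ of

$$y(t)=\int_a^t\gamma(s)\kappa(s)|\hat x(s)|\,\Gamma(s,t)\,ds,\qquad\kappa(t)=1-\int_a^t\gamma(s)\frac{|y(s)|}{|\hat x(s)|}\,ds.\tag{4.3}$$

Let $\sigma$ be the first zero of $\kappa$. Step 2 shows that $\sigma<a'$. On $[\sigma,a']$ we set $\kappa=0$ and keep the formula for $y$. Put $x=\kappa\hat x$ and $u=x+y$. Then $u(a')=y(a')$ has the form required for the next slot.

By Lemmas 4.2 and A.2, a modification of $u$ solves (1.1) on the slot, with

$$f=\mathbf 1_{\{t<\sigma\}}\,\gamma\Big(|y|\frac x{|x|}-|x|\,\Gamma(t,t)\Big)+\mu(t)e_i(t).\tag{4.4}$$

Here $\mu(t)\pi_i(t)$ is the $H_0$-component of $u(t)$, with $i=j$ in the first slot and $i=j+1$ in the second. The vector $x$ is orthogonal to $y$ and to the unit vector $\Gamma(t,t)$. So the bracket in (4.4) has norm $|u|$ and a nonnegative scalar product with $u$. Consequently

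$$|f|\le n|u|\quad\text{with}\quad n=\mathbf 1_{\{t<\sigma\}}\gamma+\nu+1+\rho_i,\qquad(f,u)\ge-(\nu+1)|u|^2.\tag{4.5}$$

The vectors $x$ and $y$ are orthogonal projections of $u(t)$, and $t<\sigma$ exactly when $x\ne0$. For $t>a$, the vector $\Gamma(t,t)$ equals $\mathbf 1$ in the first slot and $y/|y|$ in the second. By Lemma 4.2(c), therefore, $f(t)=F(t,u(t))$ for a.e. $t$, with a Borel map $F$.

**Step 2: the transfer is completed.** Put $Q(s,t)=\ell(s,t)|\hat x(s)|/|\hat x(t)|$. Let $[t_0,t_1]\subset[a,a')$ and $0<2h\le t_1-t_0$. We claim that $\sigma\le t_1$ if

$$\gamma(t_0)^2h^2\inf\big\{Q(s,t):\ s\in[t_0,t_0+h],\ t\in[t_1-h,t_1]\big\}\ge1.\tag{4.6}$$

Otherwise $\kappa$ is positive and nonincreasing on $[a,t_1]$. We then have $|y(t)|\ge\int_a^t\gamma\kappa|\hat x|\,\ell(s,t)\,ds$; in the first slot this follows by pairing $y$ with $\mathbf 1$. Since $\gamma$ is nondecreasing, (4.3) and (4.6) give

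$$\kappa(t_1-h)-\kappa(t_1)\ge\kappa(t_0+h)\ge\kappa(t_1-h),$$

which contradicts $\kappa(t_1)>0$.

For each path, $Q$ has a positive lower bound on $a\le s\le t\le a'$. So (4.6) holds on $[a'-3h,a'-h]$ for small $h$, and $\sigma<a'$.

**Step 3: with high probability it is completed while $\gamma=1$.** On the first $\lceil j^{1/12}\rceil$ consecutive subintervals $[t_0,t_0+2\tau_j]$ of the slot we have $\gamma=1$. Consider one of them and take $h=j^{-2}$.

In the first slot put $t_1=t_0+\tau_j$. By Lemma 4.2(a), the infimum in (4.6) is at least

$$c\,e^{j^2\tau_j}Z_{t_0,t_0+\tau_j}.$$

In the second slot put $t_1=t_0+\tau_j+4h$. By (4.2), Lemma 4.2(a) and $j\tau_j\to0$, the infimum is at least

$$c\,h^{1/2}e^{-j^2\tau_j}\big/Z_{t_0+2h,\,t_0+2h+\tau_j}.$$

Now $h^{5/2}\exp(j^{1/25})\to\infty$. By Lemma 4.1, in both cases (4.6) holds on an event of probability at least $\frac13$ which depends only on the increments of $w$ in the subinterval. These events are independent. So the probability that $n>\nu+2$ somewhere in the slot is at most $(2/3)^{j^{1/12}}+Ce^{-cj}$.

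These bounds are summable, and their sum over all slots is less than $\varepsilon$ if $j_0$ is large. Since $n$ is bounded on each slot, the Borel–Cantelli lemma gives assertion 2.

**Step 4: extinction.** Since $B$ is skew-symmetric, (4.5) gives

$$\tfrac12\tfrac d{dt}|u|^2+\langle\tilde Au,u\rangle\le(\nu+1)|u|^2\quad\text{on }[0,T_*).$$

So $u$ is bounded in $L^\infty(0,T_*;H)\cap L^2(0,T_*;V)$ by a deterministic constant. In the slots of $j$ we have $\langle\tilde Au,u\rangle\ge cj^2|u|^2$, and $\sum_jj^2d_j=\infty$. Hence $u(t)\to0$ in $H$ as $t\uparrow T_*$. All the integrals in (1.1) converge at $T_*$, so setting $u=f=0$ and $n=0$ on $[T_*,\infty)$ gives the required solution. ∎

The proof of Lemma 4.1 uses the log-concavity of a survival probability as a function of the wall, as in the work of Mallein and Miłoś [14]. We combine it with Chatterjee's perturbation method for lower bounds on fluctuations [7].

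*Proof of Lemma 4.1.* Write $\tau=\tau_j$. For a continuous path $\omega$ starting at $0$, let $Y_q(\omega)$ be the value of $-\log Z_{0,\tau}$ when $w$ is replaced by $\omega$. In Steps 2–4 all estimates are uniform in $q\in[j^2/4,5j^2]$. Let

$$\mathfrak a=\inf\Big\{\int_0^\infty(\varphi'(s)^2+s\varphi(s)^2)\,ds:\ \varphi\in C_c^\infty(0,\infty),\ \int\varphi^2=1\Big\}>0 .$$

**Step 1: $Y_q$ is convex.** The integrand defining $Z_{0,\tau}$ is a log-concave function of the path $X=r+\sqrt{2\nu}\beta+\omega$. Replace $\beta$ by a polygonal interpolation. Prékopa's theorem [18], that marginals of log-concave functions are log-concave, shows that the integral is then log-concave along every line of paths $\omega$. As the mesh tends to zero, for given $\beta$ and $\omega$ the integrand converges for all but at most two values of $r$. So log-concavity passes to the limit.

**Step 2: a Brownian wall.** Averaging (4.1) over $w$ gives the Dirichlet semigroup of $-(\nu+\frac12)\partial_r^2+qr^{-2}$ on $I$. By convexity, $r^{-2}\ge\frac14(1+(2-r))$. So by scaling the lowest eigenvalue is at least $q/4+\mathfrak a(\nu+\frac12)^{1/3}(q/4)^{2/3}$. By Markov's inequality, with probability at least $1-1/j$,

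$$Y_q(w)\ge\tau\big[q/4+\mathfrak a(\nu+\tfrac12)^{1/3}(q/4)^{2/3}\big]-\log j.\tag{4.7}$$

**Step 3: an almost flat wall.** Fix a competitor $\varphi$ in the definition of $\mathfrak a$ whose energy $\mathfrak a'$ satisfies $\mathfrak a'\nu^{1/3}<\mathfrak a(\nu+\frac12)^{1/3}$. Put $\delta=j^{-27/40}$ and $l=(4\nu/q)^{1/3}$, so that $\delta=o(l)$. Suppose that $\sup_{[0,\tau]}|\omega|\le\delta$.

In (4.1) keep only the paths for which $r+\sqrt{2\nu}\beta$ stays in $(1+\delta,2-\delta)$. This gives $Z_{0,\tau}\ge(e^{-\tau\mathcal H}\mathbf 1,\mathbf 1)$, where $\mathcal H=-\nu\partial_r^2+q(r-\delta)^{-2}$ with Dirichlet conditions on that interval. Let $\phi(r)=l^{-1/2}\varphi(s)$, where $s=(2-\delta-r)/l$. Positivity of the semigroup and Jensen's inequality give

$$(e^{-\tau\mathcal H}\mathbf 1,\mathbf 1)\ge\|\phi\|_\infty^{-2}(e^{-\tau\mathcal H}\phi,\phi)\ge c\,l\,e^{-\tau(\mathcal H\phi,\phi)}.$$

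On the support of $\phi$ we have $(r-\delta)^{-2}=\frac14(1+ls+o(l))$. Hence

$$Y_q(\omega)\le\tau\big[q/4+(\mathfrak a'\nu^{1/3}+o(1))(q/4)^{2/3}\big]+C\log j.\tag{4.8}$$

**Step 4: fluctuations.** Let $\xi$ be the polygonal interpolation of $w$ on $[0,\tau]$ with $J=\lceil j^{1/5}\rceil$ equal steps. The remainder $w-\xi$ consists of Brownian bridges independent of $\xi$, and

$$\mathbb P\big(\sup|w-\xi|>\delta\big)\le2Je^{-2\delta^2J/\tau}\le2Je^{-2j^{1/60}}\to0 .$$

Since $\tau q^{2/3}\ge cj^{1/6}$, (4.7) and (4.8) show that $Y_q(w)-Y_q(w-\xi)\ge cj^{1/6}$ with probability $1-o(1)$. Put $\eta=j^{-1/8}$. On this event Step 1 gives

$$Y_q(w+\eta\xi)-Y_q(w)\ge\eta\big(Y_q(w)-Y_q(w-\xi)\big)\ge cj^{1/24}.$$

The path $w+\eta\xi$ is obtained from $w$ by multiplying $J$ independent Gaussian coordinates by $1+\eta$. The relative entropy of the two laws is at most $CJ\eta^2\to0$, so their total variation distance is $o(1)$. Let $W=2j^{1/25}$. Uniformly in $z\in\mathbb R$,

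$$\mathbb P(Y_q(w)\le z+W)\le\mathbb P(Y_q(w+\eta\xi)\le z+W)+o(1)\le\mathbb P(Y_q(w)<z-W)+o(1).$$

Thus $\mathbb P(|Y_q(w)-z|\le W)=o(1)$. Let $z(q)$ be the smallest median of $Y_q(w)$. Each of the events $Y_q(w)<z(q)-W$ and $Y_q(w)>z(q)+W$ then has probability at least $\frac12-o(1)$.

**Step 5: choice of $m_j$.** Since $\frac14\le r^{-2}\le1$ on $I$,

$$\tau(q'-q)/4\le z(q')-z(q)\le\tau(q'-q)\qquad\text{for }0\le q\le q'.$$

For $q=0$ we have $Z_{0,\tau}\le1$ and $\mathbb EZ_{0,\tau}\to1$, so $0\le z(0)\le1$ for large $j$. Hence $z(q_*)=j^2\tau$ for some $q_*\in[j^2/2,4j^2]$. Choose $m_j$ with $|q_{m_j}-q_*|\le Cj$. Then $|z(q_{m_j})-j^2\tau|\le Cj\tau\to0$, and Step 4 gives the lemma. ∎

*Proof of Lemma 4.2.* We may take $s=0$. Fix $\chi\in C_c^\infty(\frac54,\frac74)$ with $\int\chi^2=2$, and put

$$\varphi=\chi\cos(jr/\sqrt\nu),\qquad D=\nu\partial_r^2+j^2,\qquad\varphi_t=\sum_{l=0}^{13}\frac{t^l}{l!}D^l\varphi .$$

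The operator $D$ acts on the amplitude of $\chi e^{\pm ijr/\sqrt\nu}$ as $\nu\partial_r^2\pm2i\sqrt\nu j\partial_r$. So $|D^l\varphi|\le C_lj^l$ and $|\partial_rD^l\varphi|\le C_lj^{l+1}$. For $t\le5j^{-13/12}$ it follows that

$$|\varphi_t|=1+o(1),\qquad|\partial_r\varphi_t|=(1+o(1))\frac j{\sqrt\nu},\qquad|(D-\partial_t)\varphi_t|=\frac{t^{13}}{13!}|D^{14}\varphi|=O(j^{-1/12}).$$

Let $b$ be a smooth odd function on $(-\frac14,\frac14)$ which vanishes on $[-\frac18,\frac18]$ and equals $-(\frac14-z)^{-1}$ near $\frac14$. Let $dz=b(z)dt+dw$, $z_0=0$. Near an endpoint, the distance from $z$ to that endpoint evolves as a three-dimensional Bessel process, so $|z_t|<\frac14$ for all $t$.

Put $\pi_j(t,r)=e^{-j^2t}\varphi_t(r-z_t)$, which has compact support in $I$. By Itô's formula it solves the stated equation with

$$e_j=e^{-j^2t}\big((D-\partial_t)\varphi_t\big)(r-z_t)+\frac\nu{4r^2}\pi_j+b(z_t)\partial_r\pi_j .$$

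Now (a) and (b) follow with $\rho_j=Cj|b(z)|$. Indeed, $(\partial_r\pi_j,\pi_j)=0$, and $\rho_j\equiv0$ unless $|w|$ reaches $\frac18$ before time $5j^{-13/12}$. For (c), the norm of $\mu\pi_j(t)$ determines $\mu$, and the barycentre of its square determines $z_t$. ∎

**Example 4.3** (condition (A2) cannot be deleted). Let $H$ have the orthonormal basis $\{\phi_j,\psi_j\}_{j\ge1}$, and put

$$\tilde A\phi_j=2j^2\phi_j,\qquad\tilde A\psi_j=j^2\psi_j,\qquad B\phi_j=0,\qquad B\psi_j=j\psi_j,\qquad V=D(\tilde A^{1/2}).$$

Conditions (A0), (A1) and (A3) hold, with $\mathcal C=0$. The unperturbed equation has the solutions $e^{-2j^2t}\phi_j$ and $e^{-2j^2t-jw_t}\psi_j$. Use them in (4.3) in place of the packet and the angular mode.

Then $\log Q(s,t)=\mp j(w_t-w_s)+o(1)$ in the first and second slot respectively. Take $h=j^{-2}$ and $t_1=t_0+\tau_j$. Since $j\sqrt{\tau_j}=j^{5/12}$ and $j\sqrt h=1$, condition (4.6) holds with probability tending to $\frac12$. So Steps 1–3 of the proof of Theorem 1.5 apply, and give $|f|\le n|u|$ with $\sup n<\infty$ a.s., and $(f,u)=0$.

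The process $|u|^2+2\int_0^t\langle\tilde Au,u\rangle ds$ is a nonnegative local martingale on $[0,T_*)$, so it converges. Hence $u\in L^2(0,T_*;V)$ and $|u|$ has a limit at $T_*$. This limit is zero because $\sum_jj^2d_j=\infty$.

## 5. Proof of Theorem 1.6 on linear equations

Strict parabolicity places $u(T)$ in the range of the Ornstein–Uhlenbeck semigroup. We then apply a Gaussian zero–one argument of a classical kind, cf. [4].

Choose $\rho>1$ such that $(A,\rho B)$ still satisfies (A0). Let $w'$ be an independent copy of $w$ on a second probability space, with expectation $\mathbb E'$. Put $\tilde w=\rho^{-1}w+(1-\rho^{-2})^{1/2}w'$. By the standard variational theory [16], the problem

$$d\tilde u+A\tilde u\,dt+\rho\sum_kB_k\tilde u\,d\tilde w^k=0,\qquad\tilde u(0)=u(0),$$

has a unique square integrable solution, which is a measurable function of $\tilde w$. Applying $\mathbb E'$ removes the integrals with respect to $w'$. So $\mathbb E'\tilde u$ solves (1.1), and $u=\mathbb E'\tilde u$ by uniqueness.

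Encode $w$ on $[0,T]$ by a sequence $\xi=(\xi_l)$ of independent standard Gaussian variables, and $w'$ likewise by $\xi'$. Put $X=(u(T),\bar u(T))$. We have shown that

$$X=\mathbb E'\,\Psi\big(\rho^{-1}\xi+(1-\rho^{-2})^{1/2}\xi'\big)$$

for a square integrable $\Psi$. Fix $i$, and integrate first over $\xi'_l$ with $l>i$. For almost every $(\xi_l)_{l>i}$, the remaining integral is a rescaled Gaussian convolution of a function on $\mathbb R^i$ that is square integrable for the standard Gaussian measure. It is therefore real analytic in $(\xi_1,\dots,\xi_i)$, and its zero set is either null or all of $\mathbb R^i$.

Hence, up to a null set, the event $\{X=0\}$ belongs to $\sigma(\xi_l:l>i)$ for every $i$. By Kolmogorov's law it has probability $0$ or $1$. But $\mathbb Eu=\bar u$, so $\mathbb EX=|\bar u(T)|^2>0$, and $u(T)\ne0$ a.s. The first paragraph of the proof of Theorem 1.2 uses only (A0) and (A4), and shows that $u$ has no earlier zero.

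If $A$ does not depend on time, then $-A$ generates an analytic semigroup. Were $\bar u(T)=0$, the analytic function $\bar u$ would vanish on $[T,\infty)$ and hence on $(0,\infty)$, contradicting $u(0)\ne0$. ∎

## 6. Applications to the heat and Navier–Stokes equations

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain. We treat two cases together.

* **Heat equation.** $H=L^2(\mathcal O)$, $V=H_0^1(\mathcal O)$, $\Pi=I$ and $\mathcal N=0$.
* **No-slip Navier–Stokes equations.** $H$ and $V$ are the closures of the divergence free test fields in $L^2$ and $H^1$, $\Pi$ is the Leray projection, and $\mathcal N(U)=\operatorname{div}(U\otimes U)$.

Let $\tilde A=-\nu\Pi\Delta$, with domain $H^2\cap V$. Let $\sigma_k(t,\omega,\cdot)$ be progressively measurable vector fields **tangent to $\partial\mathcal O$**, with $\sum_k\|\sigma_k\|_{C^3(\overline{\mathcal O})}^2$ uniformly bounded. In the Navier–Stokes case assume also that $\operatorname{div}\sigma_k=0$. Put $\mathcal T_k=\Pi(\sigma_k\cdot\nabla)$. Let $F(t,\omega,\cdot):V\to H$ and $G(t,\omega,\cdot):H\to\ell^2(H)$ be progressively measurable and uniformly Lipschitz. Consider

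$$dU+\Big(\tilde AU+\tfrac12\sum_k\mathcal T_k^*\mathcal T_kU+\mathcal N(U)+F(U)\Big)dt+\sum_k\big(\mathcal T_kU+G_k(U)\big)dw^k=0.\tag{6.1}$$

**Theorem 6.1.** *Let $U_1,U_2$ be solutions of (6.1) in the sense of Definition 1.1. In the Navier–Stokes case assume that their paths lie in $L^2_{\rm loc}([0,\infty);L^\infty(\mathcal O))$. Then, almost surely on $\{U_1(0)\ne U_2(0)\}$, we have $U_1(t)\ne U_2(t)$ for all $t$.*

For $d\le3$ this class contains the class $L^2(0,T;H^2)$ used on the torus in [6]. No spatial regularity or boundary condition is required of $G$.

*Proof.* Put $B_k=\sigma_k\cdot\nabla+J_k$, where $J_k=0$ for the heat equation and $J_kv=-v\cdot\nabla\sigma_k$ for the Navier–Stokes equations. In the latter case $B_kv$ is the Lie bracket of two divergence free fields. So $B_k$ maps $V$ into $H$, by density of the test fields. By tangency it also maps $H^2\cap V$ into $V$. We have $\mathcal T_k=B_k+C_k$, with $C_k=-\Pi J_k$ bounded in $H$.

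The difference $u=U_1-U_2$ solves (1.1) with $g_k=C_ku+G_k(U_1)-G_k(U_2)$ and

$$f_1=F(U_1)-F(U_2)+\tfrac12\sum_kC_k^*\mathcal T_ku,\qquad f_2=\mathcal N(U_1)-\mathcal N(U_2)+\tfrac12\sum_kB_k^*C_ku .$$

So (A4) holds with constant $n$ for the heat equation, and with $n=C(1+\|U_1\|_\infty+\|U_2\|_\infty)$ for the Navier–Stokes equations. Conditions (A0) and (A1) are clear.

We now omit the index $k$ and write $s=\|\sigma\|_{C^3}$. For $v,v'\in V$,

$$(Bv,v')+(v,Bv')=\int_{\mathcal O}Sv\cdot v',\qquad S=J+J^{\sf T}-\operatorname{div}\sigma.\tag{6.2}$$

This gives (A2).

To check (A3), let $v\in V$ with $\tilde Av\in V$, and write $\mathbf v=(v,\nabla v)$. For a test function $v'$, divergence free in the Navier–Stokes case, the second order terms in

$$\nu\int\big(\nabla Bv:\nabla v'+\nabla v:\nabla Bv'\big)$$

add up to $\nu\int\sigma\cdot\nabla(\nabla v:\nabla v')$. Integrating them by parts, we obtain

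$$\langle\tilde ABv,v'\rangle+(\tilde Av,Bv')=\int_{\mathcal O}\Theta\mathbf v\cdot\mathbf v',$$

with a symmetric matrix field $\Theta$ satisfying $\|\Theta\|_{C^1}\le Cs$. By density this holds for all $v'\in V$.

Take $v'=Bv$. Then $\mathbf v'=\sigma\cdot\nabla\mathbf v+O(s|\mathbf v|)$ pointwise. Since $\Theta$ is symmetric and $\sigma$ is tangent, one more integration by parts bounds the right side by $Cs^2\|v\|^2$. Applying (6.2) to the pair $\tilde Av,Bv$ gives

$$\langle\tilde ABv,Bv\rangle-(B\tilde Av,Bv)\le Cs^2\|v\|^2-\int_{\mathcal O}S\tilde Av\cdot Bv .$$

The same integration by parts shows that $|\int Sv\cdot Bv|\le Cs^2|v|^2$. The infimum in (A3) is attained at $\mu=\langle\tilde Av,v\rangle/|v|^2$, and $\mu|v|^2\le C\|v\|^2$. Therefore

$$\Big|\int_{\mathcal O}S\tilde Av\cdot Bv\Big|\le Cs^2\big(\|v\|\,|\tilde Av-\mu v|+\|v\|^2\big).$$

Summing over $k$ gives (A3), and Theorem 1.2 applies. ∎

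## Appendix A. Two standard formulae

**Lemma A.1.** *Under (A0) and (A4), formula (2.1) holds for $X=I$. If (A1) holds too, it is valid for $X=P_N$.*

*Proof.* The solution is a continuous Itô process in $V'$. Under (A1), the resolvent identity shows that for $\phi,\psi\in V'$ the adapted process $\langle\psi,R_N\phi\rangle$ is absolutely continuous, with derivative $-\langle\tilde A'R_N\phi,R_N\psi\rangle$. Let $\Pi_l$ be finite rank orthogonal projections in $V'$ converging strongly to the identity. Apply the finite dimensional Itô formula to $\langle\Pi_lu,R_N\Pi_lu\rangle$. Since $\|R_N\|_{\mathcal L(V',V)}\le1/\alpha$, dominated convergence gives (2.1) for $X=R_N$.

The same argument, without (A1), applies to $X=N(\hat A+N)^{-1}$, where $\hat A:V\to V'$ is the Riesz isomorphism. These operators are contractions converging strongly to $I$ in $H$ and in $V$. Letting $N\to\infty$ gives the case $X=I$. The case $X=P_N$ follows by linearity. ∎

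The next lemma is a form of the Feynman–Kac formula for SPDEs, cf. [16, 8].

**Lemma A.2.** *Let $q\ge0$. Let $\psi_a$ be $\mathcal F_a$-measurable with values in $L^2(I)$, and let $\varphi$ be progressively measurable with paths in $L^2(a,a';L^2(I))$. Then*

$$\psi(t)=\Phi_{a,t}\psi_a+\int_a^t\Phi_{s,t}\varphi(s)\,ds$$

*is a modification of the variational solution of*

$$d\psi=\big((\nu+\tfrac12)\partial_r^2\psi-qr^{-2}\psi+\varphi\big)dt-\partial_r\psi\,dw,\qquad\psi|_{\partial I}=0,\qquad\psi(a)=\psi_a .$$

*Proof.* By localisation we may assume that the norms of the data are bounded. Extend the data by zero. Let $\psi_l$ solve the same equation on $\mathbb R$, with the potential $U_l$ equal to $qr^{-2}$ on $I$ and to $l$ elsewhere. The substitution $r\mapsto r+w_t$ turns this into a heat equation with a bounded potential. So $\psi_l$ is given by the stated formula, with the weight $\exp(-\int U_l(X_\rho)d\rho)$ and no killing in (4.1).

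For given $\beta,w$ and all but at most two values of $r$, a path $X$ which leaves $I$ spends positive time outside $\bar I$. Hence $\psi_l(t)\to\psi(t)$ weakly in $L^2(\mathbb R)$.

The energy identity bounds $\psi_l$ in $L^\infty(a,a';L^2)\cap L^2(a,a';H^1(\mathbb R))$, and bounds $l\iint_{r\notin I}\psi_l^2$, uniformly in $l$ and $\omega$. So $\psi\in L^2(\Omega\times(a,a');H_0^1(I))$, and we may pass to the weak limit in the equation tested against elements of $H^1_0(I)$. ∎
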